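# Computation-Aware Data Aggregation Without a Coordinator

Claude

*Autonomous unpublished manuscript*

## Abstract

The Token Network model of Haeupler, Hershkowitz, Kahng and Procaccia charges nodes both for sending data and for combining it. Their aggregation schedules are computed by a coordinator who sees the whole network. They leave open what can be achieved without one.

We answer this question up to polylogarithmic factors whenever combining is at least as slow as sending. Let $\mathrm{OPT}$ be the length of the best centralized schedule for the given $n$-node network, measured in message times. First, we give a distributed algorithm with $O(\log n)$-bit messages that aggregates in $\tilde O(\mathrm{OPT}+\sqrt n)$ rounds on every network. Second, we prove that the additive term is unavoidable. With $B$-bit messages, every algorithm needs $\Omega(\sqrt n/B)$ rounds on some network where a coordinator needs only $O(\log n)$ parallel steps. Finally, we show that long messages remove almost all of this loss: $3\,\mathrm{OPT}+D\cdot 2^{O(\sqrt{\log n})}$ rounds suffice, where $D$ is the diameter.

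## 1 Introduction

In data aggregation, a network computes an associative and commutative function of its nodes' inputs. The textbook solution builds a breadth-first tree and combines values on the way up. This is optimal when computation is free, but it can be very slow otherwise. Take a balanced binary tree and add a node adjacent to everything. A breadth-first tree from the new node makes it perform $n-1$ operations in sequence, while the binary tree needs only $O(\log n)$ parallel steps.

Haeupler, Hershkowitz, Kahng and Procaccia [13] introduced a model that captures this effect. They gave optimal schedules for complete graphs and approximately optimal schedules for arbitrary graphs. Their algorithms take the entire network as input, and they pose the distributed version of the problem as an open direction.

The distributed version has a circular difficulty. To aggregate quickly, nodes must avoid overloaded neighbors. To learn which neighbors are overloaded, they must communicate through those same neighbors. We therefore ask:

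1. *How much time does a network lose by having to find its own schedule?*
2. *Can longer messages make up for the missing coordinator?*

### 1.1 Our Model and Problem

**The Token Network Model.** The network is a connected undirected graph $G$ with $n\ge2$ nodes and diameter $D$. Time is synchronous, and every node starts with one token. A node does one thing at a time. It can send a token to one neighbor, which takes $t_m$ rounds, or combine two of its tokens into one, which takes $t_c$ rounds. It may receive from many neighbors at once.

The Token Computation problem is to reduce the number of tokens to one. We write $\mathrm{OPT}$ for the length of the shortest schedule that does so on $G$. As in [13], $t_c$ and $t_m$ are at most $\mathrm{poly}(n)$, and the smaller divides the larger. We study the case $t_c\ge t_m$ and choose the unit of time so that $t_m=1$.

**The Distributed Problem.** Nodes have distinct $O(\log n)$-bit IDs and start in the same round. Initially a node knows only $n$, $t_c$, its own ID, its neighbors' IDs and a shared random string.

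A *message* goes to one neighbor and takes one round. It carries at most one token and at most $B$ bits of control information, and its recipient learns who sent it. Tokens are opaque, so no information can be stored in them. The running time is the number of rounds until one token remains.

**Discussion of Modeling Choices.** A message without a token costs as much as a message with one, so there is no free control channel. Following [13], we charge for sending and combining, but not for receiving or for bookkeeping. Free reception helps our algorithms and makes our lower bound stronger. Knowledge of neighbors' IDs is the standard $KT_1$ assumption. If $t_c<t_m$, our algorithms can treat each computation as lasting $t_m$ rounds, which loses a factor $t_m/t_c$.

### 1.2 Our Results

**An Algorithm with Short Messages (Section 3).** Our first result competes with the best centralized schedule on every graph.

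**Theorem 1.** *For $B=O(\log n)$, there is a distributed algorithm that solves Token Computation in $\tilde O(\mathrm{OPT}+\sqrt n)$ rounds with high probability.*

The algorithm first reduces the number of tokens to about $\sqrt n$ without overloading any node. It then finds short routes between the remaining tokens, although it cannot afford a breadth-first search.

**A Matching Lower Bound (Section 4).** The additive term cannot be avoided.

**Theorem 2.** *There is a constant $\delta>0$ such that the following holds for infinitely many $n$, every $t_c\geq 1$ and every $B\ge\log n$. For every randomized distributed algorithm, there is an $n$-node network with $\mathrm{OPT}=O(t_c\log n)$ on which the algorithm takes more than $\delta\sqrt n/B$ rounds with probability greater than $1/2$.*

Since $\mathrm{OPT}\ge t_c$, the two theorems answer the first question. With $O(\log n)$-bit messages, the best worst-case ratio between a distributed running time and $\mathrm{OPT}$ is

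$$\tilde\Theta\!\left(1+\sqrt n\cdot\frac{t_m}{t_c}\right).$$

**An Algorithm with Long Messages (Section 5).** The polynomial loss is caused by message length.

**Theorem 3.** *If $B$ is unbounded, there is a distributed algorithm that solves Token Computation in $3\,\mathrm{OPT}+D\cdot2^{O(\sqrt{\log n})}$ rounds with high probability.*

Since $D\le2\,\mathrm{OPT}$, this is within a factor $n^{o(1)}$ of optimal on every network.

### 1.3 Terminology

The notation $\tilde O$ and $\tilde\Theta$ hides factors polylogarithmic in $n$. With high probability (w.h.p.) means with probability at least $1-1/\mathrm{poly}(n)$. A *word* is $O(\log n)$ bits, and $C$ denotes a sufficiently large constant. The *terminus* of a schedule is the node at which the last token is formed.

## 2 Related Work

Centralized aggregation with $t_c=t_m$ is closely related to telephone broadcast. For that problem Ravi [21] gave a polylogarithmic approximation, and Elkin and Kortsarz [7] gave an $O(\log n/\log\log n)$-approximation. Kortsarz and Peleg [17] obtained an additive $O(\sqrt n)$ term by cutting the graph into pieces of size about $\sqrt n$ and assigning the leftovers by a matching. Section 3.2 follows their outline, but must work without a view of the graph.

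The closest distributed work concerns the gossip model. There each node calls one neighbor per round, but may *answer* any number of calls. With long messages, gossip takes $O(D+\mathrm{polylog}\,n)$ rounds [3]; see also [12]. With short messages, Ghaffari and Kuhn [9] achieved $\tilde O(\sqrt{nD})$ rounds, and Dufoulon, Moses and Pandurangan [6] achieved $\tilde O(D+\sqrt n)$. These bounds cannot hold in our model, where a star has diameter 2 and needs $\Omega(n)$ rounds. We borrow from this line of work the split into high- and low-degree nodes, and the use of graph sketches to find edges [9, 16].

Daum, Kuhn and Maus [4] and Ghaffari and Newport [10] study rumor spreading when a node can serve only one caller at a time. Their bounds are in terms of degrees, expansion or unrestricted gossip. Dinitz, Halldórsson, Izumi and Newport [5] build low-degree spanning trees by merging fragments, in a model where a node can talk to all its neighbors at once. To our knowledge, no earlier distributed algorithm for our setting is competitive with the optimal schedule of each graph in the sense of Theorems 1 and 3.

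We credit other tools where we use them.

## 3 Aggregation with Short Messages

In this section we prove Theorem 1. Let $q=\lceil\sqrt n\,\rceil$. The algorithm works with a guess $\tau\ge t_c$ for $\mathrm{OPT}$, and every step lasts a fixed number of rounds determined by $n$ and $\tau$. We need only the following facts about the optimal schedule.

**Lemma 1.** *We have $D\le2\,\mathrm{OPT}$, and $G$ has a spanning tree of maximum degree at most $2\,\mathrm{OPT}$.*

*Proof.* In an optimal schedule, every node's data travels to the terminus at a speed of at most one edge per round. So the edges used form a connected spanning subgraph of radius at most $\mathrm{OPT}$.

A node starts with one token and ends with at most one, and each of its operations lowers its token count by one. Hence it receives no more tokens than it performs operations, and it performs at most $\mathrm{OPT}$ operations. Its degree in the subgraph is therefore at most $2\,\mathrm{OPT}$. ∎

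### 3.1 Trees (Warmup)

Sending up a tree is cheap, because each node has only one parent. Sending down is expensive at nodes with many children.

**Lemma 2.** *Consider node-disjoint rooted trees of height at most $H$, in which every node knows its parent and children.*

*(a) Each root can learn a sum or minimum of words in $O(H)$ rounds, and the $m$ smallest distinct words in its tree in $O(H+m)$ rounds. In each tree, $m$ words can be carried up to the root, or down from it along recorded paths, in $O(H+m)$ rounds.*

*(b) Suppose degrees are at most $\Delta$. A* wave*, in which each node sends one message to each child after hearing from its parent, takes $O(H+\Delta\log n)$ rounds.*

*(c) Suppose also that each node holds at most one token. Then the tokens of each tree can be combined into one in $\tilde O(H+\Delta+t_c)$ rounds.*

*Proof.* Part (a) is standard pipelining [20]. On the way up, a node sends only to its parent. On the way down, the root releases one word per round and every node forwards it at once.

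For (b), compute subtree sizes by (a), and let each node serve its largest child first, as in [21]. A root-to-leaf path has at most $\log n$ edges that lead to a non-largest child. Each of these costs at most $\Delta$ rounds, and every other edge costs one.

For (c), we halve the number of tokens $\lceil\log n\rceil$ times. Working upward with control messages, each node pairs up its own token and the tokens offered by its children. It offers the unpaired token, if there is one, to its parent. This pairs all but at most one token along edge-disjoint paths.

A wave now tells one token in each pair to move. The movers climb to the nodes that paired them, which takes at most $H$ rounds since each edge carries at most one mover. A second wave carries them down to their partners. All pairs are then combined in parallel, at distinct nodes. ∎

### 3.2 Reducing to $\sqrt n$ Tokens

**Lemma 3.** *In $\tilde O(\tau+q)$ rounds, the nodes can be partitioned into rooted trees of height $\tilde O(q)$ and maximum degree $\tilde O(\tau+q)$. If $\tau\ge\mathrm{OPT}$, then w.h.p. every tree has at least $q$ nodes.*

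We call the trees *fragments*. A fragment is *small* if it has fewer than $q$ nodes. Initially every node is a fragment. Let $\Lambda=8(2\tau+q+1)$. We run $O(\log n)$ phases, each with three steps.

1. **List options.** The root of each small fragment $F$ learns the members of $F$. It also learns the $2q$ smallest IDs that occur in their adjacency lists, each with one adjacent member as its *witness*. Deleting the members of $F$ from these IDs leaves a set $O(F)$ of *options*. Either $O(F)$ contains every outside neighbor of $F$, or $|O(F)|\ge q$.

2. **Get an answer.** Repeat the following $O(\log^2n)$ times. Every unanswered small fragment sends a request to each of its options, through the witnesses. Every node answers $\Lambda$ of its requests, chosen uniformly at random, or all of them if there are fewer. A fragment that receives answers chooses one answering node.

3. **Merge.** Each small fragment flips a coin, and all other fragments count as heads. Every node learns its fragment's coin and reports it to the witnesses it has answered. A tails fragment whose chosen node lies in a heads fragment re-roots itself at the witness and attaches to that node.

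**Lemma 4.** *If $\tau\ge\mathrm{OPT}$, then w.h.p. Step 2 answers every small fragment.*

*Proof.* We first choose, for the analysis only, an option $p(F)\in O(F)$ for each small fragment, so that no node is chosen more than $\Lambda/8$ times.

Root the spanning tree of Lemma 1. If $O(F)$ contains all outside neighbors of $F$, let $p(F)$ be the tree parent of a highest node of $F$. If $F$ contains the root of the tree, take any option instead. These choices use each node at most $2\tau+1$ times. Every other small fragment has at least $q$ options. Assigning these fragments greedily to least-used options uses each node at most $\lceil n/q\rceil\le q$ more times.

Consider one repetition. Let $U\neq\emptyset$ be the set of unanswered small fragments, and let $\ell(z)$ be the number of requests at node $z$. Put

$$\sigma(F)=\sum_{z\in O(F)}\min\{1,\Lambda/\ell(z)\}.$$

Nodes answer independently, so $F$ stays unanswered with probability at most $e^{-\sigma(F)}$. Call $F$ *likely* if $\sigma(F)\ge1$. Call $z$ *stuck* if $\ell(z)>\Lambda$ and more than half of its requests come from fragments that are not likely.

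Each stuck node contributes more than $\Lambda/2$ to the sum of $\sigma(F)$ over the fragments that are not likely. This sum is less than $|U|$. So there are fewer than $2|U|/\Lambda$ stuck nodes, and $p(F)$ is stuck for at most $|U|/4$ fragments.

Let $\ell'(z)$ be the number of requests at $z$ in the next repetition. If $z$ is not stuck, then $\mathbb E[\ell'(z)]\le\frac34\ell(z)$. Indeed, either $z$ answers everyone, or at least half of its requests come from likely fragments. Now consider the potential

$$\Phi=\sum_{F\in U}\bigl(1+\ln\ell(p(F))\bigr).$$

Whether or not $F$ is answered, its term drops by at least $1-\ell'(p(F))/\ell(p(F))\ge0$. The expected drop in $\Phi$ is therefore at least

$$\frac34|U|\cdot\frac14\ \ge\ \frac{3\Phi}{16(1+\ln n)}.$$

Initially $\Phi\le n(1+\ln n)$, and $\Phi\ge1$ whenever $U\ne\emptyset$. So w.h.p. $O(\log^2n)$ repetitions empty $U$. ∎

*Proof of Lemma 3.* In each phase, only small fragments attach, and they attach to fragments that do not move. So heights grow by at most $q$ and degrees by $O(\Lambda\log^2n)$ per phase. These bounds hold for every $\tau$. By Lemma 2, each phase takes $\tilde O(\tau+q)$ rounds.

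Suppose $\tau\ge\mathrm{OPT}$. By Lemma 4, every small fragment chooses a node, and it does so before the coins are flipped. It then attaches with probability at least $1/4$. So w.h.p. no small fragment survives $O(\log n)$ phases. ∎

### 3.3 Connecting the Remaining Tokens

After Lemmas 3 and 2(c), at most $q$ nodes hold tokens. We call them *holders*. Joining the fragments arbitrarily could create a tree of height $\Omega(n)$. Instead we build a separate subgraph on which information travels quickly.

To *flood* a subgraph means that each node, on first hearing the message, forwards it to its neighbors in the subgraph one at a time.

**Lemma 5.** *Suppose there are at most $q$ holders. In $\tilde O(q)$ rounds the nodes can select a subgraph, the* backbone*, and a set of* centers *that includes the holders, with the following property. With probability at least $1/3$, a flood of the backbone from any center reaches all centers in $\tilde O(D+q)$ rounds.*

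The backbone will be a union of *links*, which are paths in $G$ between centers. We build it in four steps.

**Step 1: Home Trees.** A node is *light* if its degree is at most $q$, and *heavy* otherwise. An edge is *heavy* if it has a heavy endpoint. Light nodes announce themselves to all their neighbors, so both endpoints of each edge learn its type.

Using shared randomness, sample each node with probability $\min\{1,C\ln n/q\}$. The sampled nodes and the holders are centers. Every other node that has a sampled neighbor takes one as its parent. Every remaining node that has a heavy neighbor takes one as its parent. Children notify their parents.

A heavy non-center with more than $q$ children leaves its parent and becomes a center. There are at most $q$ such nodes. Every other heavy non-center tells its children the ID of its parent, and tells its parent the IDs of its children. A child that hears nothing concludes that its parent is a center.

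This takes $O(q)$ rounds. W.h.p. there are $\tilde O(q)$ centers and every heavy node has a sampled neighbor. We then have disjoint *home trees* of height at most 2, rooted at the centers. Call their nodes *anchored*. Each anchored node $u$ knows its center $c(u)$, and each center knows its home tree.

**Lemma 6.** *Fix a shortest path between each pair of nodes. W.h.p. every subpath of these paths between consecutive anchored nodes is either a single heavy edge, or a path of light nodes whose degrees sum to at most $5q$.*

*Proof.* Any node is adjacent to at most three nodes of a shortest path, an observation used in [8]. So a subpath with degree sum at least $3q$ has at least $q$ distinct neighbors. W.h.p. each such subpath has a sampled neighbor, and hence contains an anchored node. The nodes strictly between two consecutive anchored nodes therefore have degree sum less than $3q$.

Heavy nodes and all their neighbors are anchored. So unless the subpath is a single heavy edge, all its nodes are light. Its two endpoints then add at most $2q$ to the degree sum. ∎

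**Step 2: Heavy Links.** We use linear graph sketches [1, 15] in the following form. Given a subgraph whose edges are known to both endpoints, each node can use shared randomness to compute a vector of $\mathrm{polylog}\,n$ bits. For any fixed node set $S$, w.h.p. the sum of its members' vectors reveals an edge of the subgraph leaving $S$, if there is one. We apply this to the heavy edges, with fresh randomness in each phase.

We merge home trees into *groups* in $O(\log n)$ phases. Initially each home tree is a group. The links of a group form a tree on $\tilde O(q)$ nodes that contains its centers.

In a phase, each group sums its sketches, first within home trees and then along its links. It decodes an outgoing heavy edge $uv$, flips a coin, and reports both to all its centers. The center $c(u)$ then asks $c(v)$ for its coin along the path through $u$ and $v$. This path has at most five edges. A tails group that finds a heads group joins it and keeps the path as a *heavy link*.

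There are $\tilde O(q)$ such queries, so a phase takes $\tilde O(q)$ rounds. Each group with an outgoing heavy edge joins another with constant probability. Hence, w.h.p., we end with $\tilde O(q)$ heavy links that connect $c(u)$ to $c(v)$ for every heavy edge $uv$. The chosen heavy edges and the home trees together form a forest.

**Step 3: Light Links.** Breadth-first search among the light nodes could cost $q$ rounds per level. We instead run a clustering with exponential shifts [19], in a metric that mixes hops with degrees. The mixing is in the spirit of [14].

For each power of two $w\le2n$, run the following *race* $C\log n$ times on the subgraph induced by the light nodes. Let $L=\lceil Cq\ln n\rceil$.

- Using shared randomness, each center $\rho$ gets an independent exponential shift $s_\rho$ with mean $23q$. W.h.p. all shifts are at most $L$.
- At time $L-\lfloor s_\rho\rfloor$, the label $\rho$ appears at all light nodes in the home tree of $\rho$.
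- A light node adopts the first label that appears at it or reaches it. It records the sender, if any, as its parent. It waits $\lceil q/w\rceil$ rounds and then forwards the label to its light neighbors in a fixed order.
- The race ends at time $L$.

Every anchored light node adopts some label. The parent pointers form a *race forest* of height at most $\min\{L,Lw/q\}$.

**Lemma 7.** *Let $u$ and $u'$ be anchored nodes joined by a path of $\ell$ edges whose nodes are light and have degree sum at most $5q$. In a race with $\ell\le w<2\ell$, they adopt the same label with probability at least $1/e-o(1)$.*

*Proof.* Crossing an edge from $v$ takes a fixed delay of at most $\lceil q/w\rceil+\deg(v)$. Each node adopts a label $\rho$ that minimizes its start time plus its delay distance to that node. Since $\ell\le5q$, the given path has delay at most $q+\ell+5q\le11q$ in each direction. So a label that wins at $u$ by more than $22q$ also wins at $u'$.

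Condition on the label that wins at $u$ under the unrounded shifts, and on all the other shifts. The winner's shift is then an exponential variable conditioned on exceeding some threshold. By memorylessness, it exceeds this threshold by more than $23q$ with probability at least $1/e$. Rounding costs less than one round, and the $o(1)$ term covers shifts larger than $L$. ∎

After each race, every anchored light node $u$ reports its adopted label $\rho$ to $c(u)$. For each reported $\rho$ other than itself, a center keeps one reporter $u$. This defines a *light link* of *weight* $w$. The link runs from $c(u)$ to $u$, then up the race forest, and then up the home tree of $\rho$. It has $O(w\log n)$ edges.

For a single race, each home tree and each race tree carries $\tilde O(q)$ links. By Lemma 2(a), one word can be sent over all these links, in both directions, in $\tilde O(q)$ rounds. Nodes record the paths on the first pass. There are $O(\log^2n)$ races, so the centers can exchange one word over every light link in $\tilde O(q)$ rounds.

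**Step 4: Sparsifying.** Baswana and Sen [2] give a distributed algorithm for a weighted graph on $N$ nodes that uses $O(k^2)$ rounds of word exchanges between neighbors. It computes a subgraph with $O(kN^{1+1/k})$ edges in expectation that preserves all distances up to a factor $2k-1$.

The centers run this algorithm with $k=\lceil\log n\rceil$ on the graph of light links, keeping the lightest link between each pair. This takes $\tilde O(q)$ rounds, and with probability at least $1/2$ it selects $\tilde O(q)$ links. The backbone is the union of the selected light links and the heavy links. One more message along each of these links tells every node its backbone edges.

*Proof of Lemma 5.* We have already bounded the running time. Assume that all the high-probability events above hold and that $\tilde O(q)$ links are selected. This has probability at least $1/3$.

First we bound distances. Split the fixed shortest path between two centers at its anchored nodes, and consider a piece from $u$ to $u'$. By Lemma 6 there are two cases.

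- If the piece is a heavy edge, then heavy links connect $c(u)$ to $c(u')$.
- Otherwise let the piece have $\ell$ edges. By Lemma 7, w.h.p. $u$ and $u'$ adopt a common label in some race with $w<2\ell$. So at most two light links of weight $w$ connect $c(u)$ to $c(u')$. The selected links then connect these centers with total weight $O(\ell\log n)$.

Concatenate these connections and remove cycles. The remaining light links have $O(D\log^2n)$ edges in total. Each heavy link is used at most once. So the two centers are joined by a backbone path $P$ with $\tilde O(D+q)$ nodes.

A flood crosses $P$ in at most $\sum_{v\in P}\deg(v)$ rounds, where degrees are taken in the backbone. The backbone lies in the union of $O(\log^2n)$ forests: the race forests and the forest of Step 2. Its part in each forest is a union of $\tilde O(q)$ paths, and so has $\tilde O(q)$ leaves. In any forest, $\sum_v\max\{\deg(v)-2,0\}$ is at most the number of leaves. Hence

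$$\sum_{v\in P}\deg(v)\le O(\log^2n)\cdot|P|+\tilde O(q)=\tilde O(D+q).\qquad∎$$

### 3.4 Proof of Theorem 1

For $\tau=t_c,2t_c,4t_c,\dots$, the algorithm first builds fragments by Lemma 3 and combines the tokens of each fragment by Lemma 2(c). It then repeats the following $O(\log^2n)$ times.

1. Build a backbone for the current holders.
2. Choose a shared uniform $i\in\{0,\dots,\lceil\log n\rceil\}$. Each center becomes a *candidate* with probability $2^{-i}$.
3. All candidates flood the backbone for $R=\tilde O(\tau+q)$ rounds. Each node that is reached takes the first sender as its parent and notifies it.
4. Apply Lemma 2(c) to the resulting trees.

Control work that does not finish within its allotted rounds is abandoned.

Wrong guesses and failed repetitions do no harm. Tokens move only in calls to Lemma 2(c). Those calls use trees whose heights and degrees are bounded by construction; in particular, a flood lasting $R$ rounds gives trees of height and degree $O(R)$. So every call finishes on time and leaves each node with at most one token. Each guess takes $\tilde O(\tau+q)$ rounds.

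Now let $\tau$ be the first guess with $\tau\ge\mathrm{OPT}$. W.h.p. the fragments leave at most $n/q\le q$ holders. With probability $\Omega(1/\log n)$, a repetition has both a good backbone and exactly one candidate. Since $D\le2\tau$, the candidate's tree then contains every holder, and one token remains. W.h.p. some repetition succeeds.

There are $O(\log n)$ guesses, all at most $2\,\mathrm{OPT}$, so the total time is $\tilde O(\mathrm{OPT}+\sqrt n)$. ∎

## 4 A Matching Lower Bound

We now prove Theorem 2. Our network has many private edges, and a fast schedule must use almost all of them. Each private edge is hidden among about $\sqrt n$ edges to hubs.

Finding one private edge resembles set disjointness, but a direct reduction does not work. The hubs know the other edges, and a short sketch from them can expose any chosen private edge. We therefore treat everything the hubs say as advice, and show that it is too short to expose most of the private edges.

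### 4.1 The Network

Let $k$ be large, $N=k^2$ and $n=2N+3k$. There are $N$ *core nodes* $c_i$, $N$ *leaves* $a_i$, $k$ *leaf hubs* and $2k$ *core hubs*. The fixed edges are:

- a balanced binary tree on the core nodes, with root $c_1$;
- a balanced binary tree on all the hubs, whose root is joined to $c_1$;
- the *private edges* $a_ic_i$;
- an edge from every leaf to every leaf hub.

Each leaf can send its token over its private edge, after which the binary trees finish the job. So $\mathrm{OPT}=O(t_c\log n)$.

The IDs come from disjoint pools $P_0,P_1,\dots,P_k$. The core nodes and leaf hubs receive a uniformly random permutation of the $N+k$ IDs in $P_0$. Each other pool has $N^2+2$ IDs and belongs to two core hubs, which receive distinct uniformly random IDs from it. Let $\Gamma$ denote all these choices.

Given $\Gamma$, make the following choices independently for each $i$, and denote them by $Z_i$. Choose a uniform $j_i\in[k]$, and give $a_i$ a uniform non-hub ID from $P_{j_i}$. For every $j\ne j_i$, join $c_i$ to a uniformly random one of the two hubs of $P_j$.

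Thus $c_i$ sees one neighbor from each of $P_1,\dots,P_k$, and exactly one of them is not a hub. Two leaves receive the same ID with probability at most $1/(2k)$. We allow this in the analysis and account for it at the end.

Fix a deterministic algorithm. Let $T=\lfloor\delta_0k/B\rfloor$ for a small constant $\delta_0>0$. A private edge is *used* if some message crosses it in the first $T$ rounds.

**Lemma 8.** *If the algorithm finishes within $T$ rounds, then at most $3kT+1$ private edges are unused.*

*Proof.* A leaf whose private edge is unused either holds the last token or sends a token to a hub. As in Lemma 1, each of the $3k$ hubs receives at most $T$ tokens. ∎

### 4.2 One Private Edge

For $i\ge2$ and fixed $\Gamma$, consider the following $T$-round game. The nodes $a_i$ and $c_i$ run the algorithm with a random $Z_i$, and they receive nothing from the hubs. An adversary who knows $\Gamma$ but not $Z_i$ plays the at most three tree neighbors of $c_i$. In each round it sees what $c_i$ sends to them, and then chooses what they send to $c_i$. It wins if the private edge is used. Let $v_i(\Gamma)$ be its optimal winning probability.

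We use the lower bound for unique disjointness [18, 22]. Alice and Bob hold $x,y\in\{0,1\}^k$, with $x_j=y_j=1$ for at most one $j$. Any public-coin protocol that decides whether such a $j$ exists, with error at most $1/3$, uses $\Omega(k)$ bits.

**Lemma 9.** *If $\delta_0$ is small enough, then $\mathbb E_\Gamma[v_i(\Gamma)]\le\varepsilon:=2^{-13}$.*

*Proof.* Until the private edge is used, $a_i$ hears nothing. Given its own ID and its set of neighbor IDs, the ID of $c_i$ is uniform among those $k+1$ IDs. So $a_i$ initiates the first use with probability at most $T/(k+1)\le\varepsilon/2$.

Suppose the lemma fails. Then there are adversary strategies, one for each $\Gamma$, under which $c_i$ addresses $a_i$ with probability at least $\varepsilon/2$ even if $a_i$ stays silent. We turn them into a protocol for unique disjointness.

Using public coins, Alice and Bob permute the coordinates uniformly and assign the IDs in $P_0$. For each $j$, they also choose a uniform ordered triple of distinct IDs $p_j^0,p_j^1,p_j^2\in P_j$. Alice plays $c_i$, and her neighbor in $P_j$ is $p_j^{x_j}$. Bob plays the adversary. He gives the two hubs of $P_j$ the IDs $p_j^0$ and $p_j^{1+y_j}$, in random order.

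Alice's neighbor in $P_j$ is a hub unless $x_j=y_j=1$. By the symmetry of the triple, it is a uniformly random one of the two hubs in the first case, and a uniformly random non-hub in the second. So if the inputs intersect, then $\Gamma$ and the input of $c_i$ have exactly the distribution of Section 4.1.

The players simulate $T$ rounds using $O(TB)$ bits. Alice then sends the at most $T$ IDs that she addressed. Bob reports an intersection if one of them is a non-hub ID from $P_1\cup\dots\cup P_k$. He never errs on disjoint inputs, and he detects an intersection with probability at least $\varepsilon/2$.

Repeating this $O(1/\varepsilon)$ times solves unique disjointness with $O(TB/\varepsilon)=O(\delta_0k/\varepsilon)$ bits. This is a contradiction when $\delta_0$ is small. ∎

### 4.3 Many Private Edges

A *script* specifies what each hub sends, and to which node, in each of the first $T$ rounds. In a *scripted execution*, the hubs follow a script regardless of what they receive, and all other nodes run the algorithm. This is well defined even if some leaf IDs coincide. The next proof is the usual argument for parallel repetition of interactive proofs [11].

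**Lemma 10.** *Fix $\Gamma$, a script, and a set $I\subseteq\{2,\dots,N\}$ such that the script sends nothing to $a_i$ or $c_i$ for any $i\in I$. In the scripted execution, all the private edges indexed by $I$ are used with probability at most $\prod_{i\in I}v_i(\Gamma)$.*

*Proof.* Fix $Z_i$ for every $i\notin I$. Let $h$ be the history of messages on the core tree after some number of rounds, and let $h_i$ be its part at $c_i$.

The behavior of the pair $a_i,c_i$ depends only on $Z_i$ and the messages it receives over the core tree. So the history equals $h$ exactly when each $Z_i$ with $i\in I$ is consistent with $h_i$. In particular, these variables remain independent given $h$.

Let $v_i(h_i)$ be the optimal winning probability in game $i$, conditioned on $h_i$. Let $v_i^+$ be this value after the next outgoing message of $c_i$ and the adversary's best reply. Then $\mathbb E[v_i^+\mid h]=v_i(h_i)$, and the variables $v_i^+$ are independent given $h$. The messages that $c_i$ actually receives give a value of at most $v_i^+$.

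Hence $\prod_{i\in I}v_i(h_i)$ is a supermartingale. It starts at $\prod_{i\in I}v_i(\Gamma)$. After round $T$, it equals the conditional probability that all the edges indexed by $I$ were used. ∎

*Proof of Theorem 2.* Call an index $i\ge2$ *good* if $v_i(\Gamma)\le1/64$. By Lemma 9 and Markov's inequality, each index fails to be good with probability at most $1/128$. So with probability at least $15/16$, at most $N/8$ indices fail to be good. Fix such a $\Gamma$.

Suppose the leaf IDs are distinct and the algorithm finishes within $T$ rounds. The hubs' actual messages form a script that addresses at most $3kT$ pairs, and this scripted execution agrees with the real one. By Lemma 8, the number of good, unaddressed pairs that use their private edges is at least

$$N-1-N/8-3kT-(3kT+1)\ \ge\ N/2.$$

Since $B\ge\log n$, there are at most $2^{3kT(2B+3)}\le2^N$ scripts when $\delta_0$ is small. There are at most $2^N$ sets of indices. By Lemma 10 and a union bound, the event above has probability at most

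$$2^N\cdot2^N\cdot64^{-N/2}=2^{-N}.$$

Conditioned on distinct IDs, every deterministic algorithm therefore finishes within $T$ rounds with probability at most

$$\frac{1/16+2^{-N}}{1-1/(2k)}<\frac12.$$

Averaging over the coins of a randomized algorithm gives a network on which it finishes within $T$ rounds with probability less than $1/2$. Since $k=\Theta(\sqrt n)$, the theorem follows. ∎

## 5 Aggregation with Long Messages

We now prove Theorem 3. One node will learn the whole graph and act as the coordinator. We first show that it can announce a schedule quickly.

### 5.1 Announcing a Schedule (Warmup)

**Lemma 11.** *Suppose the terminus knows a schedule of length $\ell$ that ends with its last computation. Then all nodes can learn this schedule in $2\ell$ rounds.*

*Proof.* Fix which tokens each operation consumes. Go through the rounds of the schedule backward, spending two rounds on each. Suppose $v$ starts an operation in round $r$. In the two rounds assigned to $r$, node $v$ sends the schedule to the at most two neighbors that delivered the tokens consumed by this operation.

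We claim that $v$ knows the schedule by then. This holds for the last operation. The output of any other operation is consumed by a later one. That later operation takes place either at $v$ or at the neighbor to which $v$ sent the token. In both cases the claim follows by backward induction.

Every node performs at least one operation, so every node is informed. ∎

### 5.2 Learning the Graph

Our idea is to let probes explore the graph and to merge them wherever too many meet. Congestion then makes progress by reducing the number of probes.

**Lemma 12.** *Given a bound $d\ge D$, w.h.p. some node can learn all adjacency lists in $d\cdot2^{O(\sqrt{\log n})}$ rounds.*

*Proof.* Let $K=2^{\lceil\sqrt{\log n}\,\rceil+1}$. The algorithm runs in phases $j=0,1,\dots$. At the start of phase $j$, certain nodes are *keepers*. Each keeper has a *file* of adjacency lists, and each node's list lies in exactly one file. From every node $v$, a *route* of length at most $(3^j-1)d$ leads to the keeper of its list. Routes are stored as next-hop pointers. Initially every node keeps its own list.

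In a phase, each keeper is marked independently with probability $1/K$. Each unmarked keeper launches a *probe* that carries a copy of its file. The probe makes up to $CK\ln n$ *trips*, each as follows.

1. From its home, it walks to a nearest node $v$ whose list it does not have. It can compute such a path, since it has the lists of all closer nodes. The path has length at most $d$.
2. It follows the route from $v$ to the keeper of $v$'s list.
3. If this keeper is marked, the probe stops there. Otherwise it copies the keeper's file and retraces its path home.

A trip has at most $2\cdot3^jd$ hops. Probes move one hop per *step*, and a step lasts $K$ rounds. If a node has at most $K$ probes at the start of a step, it forwards them one by one. If it has more, all of them stop there.

At the end of the phase, each stopped probe hands its original file to the node where it stopped. These nodes and the marked keepers are the new keepers, and each merges its files.

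We extend each route by the probe's last trip, up to the stopping point. For this purpose, nodes record where they forwarded each probe in each step, and its home records when the last trip began. The new routes have length at most

$$(3^j-1)d+2\cdot3^jd=(3^{j+1}-1)d,$$

as required.

Each trip of a probe visits a keeper whose file it has not yet copied. The sequence of keepers that it would visit, if it were never stopped, does not depend on the marks. So w.h.p. every probe either stops within $CK\ln n$ trips or learns the whole graph.

Suppose the phase starts with $m$ keepers. In expectation $m/K$ of them are marked, and at most $m/K$ nodes stop probes because of congestion. So the expected number of keepers shrinks by a factor of at least $K/2$ per phase, as long as every probe stops and nobody has learned the graph. Under these conditions at least one keeper always remains. Hence, w.h.p., some node learns the graph within

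$$O\!\left(\frac{\log n}{\log(K/2)}\right)=O(\sqrt{\log n})$$

phases. Phase $j$ takes $O(K^2\log n\cdot3^jd)$ rounds, and summing over the phases gives the bound. ∎

*Proof of Theorem 3.* Run Lemma 12 with $d=1,2,4,\dots$, abandoning each attempt when its time is up. A node recognizes success when it has $n$ lists. It then stops exploring and sends the graph toward the node of smallest ID along a canonical shortest-path tree. Nodes that receive the graph do the same.

The node of smallest ID computes an optimal schedule and a starting time, and sends them to the terminus. Nodes that know the schedule ignore all other messages. W.h.p. all of this takes $D\cdot2^{O(\sqrt{\log n})}$ rounds. Announcing the schedule takes $2\,\mathrm{OPT}$ rounds by Lemma 11, and running it takes $\mathrm{OPT}$ more. ∎

Computing an optimal schedule is NP-hard [13]. If local computation must take polynomial time, the node can use the approximation algorithm of [13], and the term $3\,\mathrm{OPT}$ grows by its approximation factor. The algorithm of Theorem 1 already uses only polynomial local computation.

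## 6 Future Work

Our bounds for short messages are tight only up to polylogarithmic factors, and only for $t_c\ge t_m$. When communication is much slower than computation, the optimal schedule may finish before most nodes can be told anything about it. We do not know the best ratio in that regime.

We also do not know whether the factor $2^{O(\sqrt{\log n})}$ in Theorem 3 can be made polylogarithmic, or what the exact tradeoff is for intermediate message sizes. Finally, both algorithms rely on free reception. It would be interesting to understand networks in which reading a control message also takes time.
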